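\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark*}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Cc}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\law}{\mathcal{L}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Hol}{\mathcal{H}}
\newcommand{\Cau}{\mathcal{C}}
\newcommand{\Normal}{\mathcal{N}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\wh}{\widehat}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dK}{d_{\mathrm K}}
\newcommand{\dcv}{d_{\mathrm{cv}}}
\newcommand{\dTV}{d_{\mathrm{TV}}}
\DeclareMathOperator{\Var}{Var}
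\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Sharp Gaussian rigidity for exchangeable sequences]{Sharp quantitative Gaussian rigidity for finite and infinite exchangeable sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the Gaussian rigidity theorem of Zheng and Zhou (2026) to exchangeable sequences of any length $N\le\infty$ whose pair law is within $\varepsilon$ of a Gaussian law, and we find the optimal error. Let the correlation lie in $(0,1)$ and put $\ell=\log\log(1/(\varepsilon+1/N))$. For each $k\ge3$, the largest possible distance of the $k$-point law from its Gaussian counterpart has order exactly $\ell^{-3/2}$. For the empirical or directing measure the order is $\ell^{-1}$, and we identify the asymptotic constant. The rates are attained even when all pairs are exactly Gaussian. The upper bounds rest on a local form of Hardy's uncertainty principle. The rate $\ell^{-3/2}$ also holds for random vectors.
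\end{abstract}

\maketitle

\section{Introduction}

Pairwise Gaussian random variables need not be jointly Gaussian. It is natural to ask how far from jointly Gaussian a large symmetric family of them can be. This paper answers the question for exchangeable sequences. Gaussianity of a pair forces approximate Gaussianity of every block of fixed size, and in the worst case the error decays like a power of $1/\log\log N$, where $N$ is the length of the sequence.

A finite or infinite sequence is called exchangeable if permuting finitely many of its entries does not change its law. An infinite exchangeable sequence is i.i.d.\ conditionally on a random probability measure, its directing measure; see Kallenberg~\cite[Theorem~1.1]{Kallenberg}. For a finite sequence the empirical measure plays the same role approximately; see Diaconis and Freedman~\cite{DF}.

Newman~\cite{Newman1} conjectured that an infinite exchangeable sequence is a Gaussian process as soon as $(X_1,X_2)$ is jointly Gaussian, and proved the statement with four coordinates in place of two. Zheng and Zhou~\cite{ZZ} proved the conjecture, also for random vectors, by combining Hardy's uncertainty principle with Cram\'er's decomposition theorem. Newman~\cite{Newman2} has since obtained three- and four-point rigidity theorems for general mixtures. These results concern infinite sequences with exactly prescribed marginals, and the Gaussian statement fails for every finite length $N\ge3$ \cite[Example~1.3]{Newman1}. As observed in \cite[Section~1.1]{Newman2}, rigidity implies stability under weak convergence, by a compactness argument which gives no rate.

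\subsection{Main results}

Fix $\rho\in(0,1)$, and let $\Gamma_k$ be the centered Gaussian law on $\R^k$ with unit variances and all correlations equal to $\rho$. We write $\dK(\mu,\nu)$, $\dcv(\mu,\nu)$ and $\dTV(\mu,\nu)$ for the supremum of $|\mu(K)-\nu(K)|$ over orthants $K=\prod_i(-\infty,x_i]$, over convex Borel sets, and over all Borel sets, respectively.

For $2\le N\le\infty$ and $\varepsilon\ge0$, let $\X(N,\varepsilon)$ be the class of real-valued exchangeable sequences of length $N$ such that
\[
        \dK\bigl(\law(X_1,X_2),\Gamma_2\bigr)\le\varepsilon .
\]
No moment condition is imposed. Set
\[
        \Delta:=\varepsilon+\frac1N,\qquad \ell:=\log\log\frac1\Delta .
\]

\begin{theorem}\label{thm:main}
For every $k\ge3$ there are $C,\Delta_0>0$, depending only on $\rho$ and $k$, such that for $0<\Delta\le\Delta_0$,
\[
 \frac{1}{C\ell^{3/2}}
 \le\sup_{\X(N,\varepsilon)}\dK\bigl(\law(X_1,\dots,X_k),\Gamma_k\bigr)
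 \le\sup_{\X(N,\varepsilon)}\dcv\bigl(\law(X_1,\dots,X_k),\Gamma_k\bigr)
 \le\frac{C}{\ell^{3/2}} .
\]
\end{theorem}

Let $\eta$ denote the empirical measure of $X_1,\dots,X_N$ if $N<\infty$, and the directing measure if $N=\infty$. For $\eta$ the rate is slower, and we obtain the exact constant.

\begin{theorem}\label{thm:directing}
As $\Delta\downarrow0$,
\[
 \sup_{\X(N,\varepsilon)}\E\inf_{m\in\R}\dK\bigl(\eta,\Normal(m,1-\rho)\bigr)
 =\sqrt{\frac{\pi}{2e}}\,\frac{\rho}{1+\rho}\cdot\frac{1+o(1)}{\ell}.
\]
\end{theorem}

The leading term comes from the fluctuation of the variance of $\eta$. For exactly Gaussian pairs this can be stated without mentioning exchangeability.

\begin{theorem}\label{thm:variance}
Let $S_N^2=(N-1)^{-1}\sum_{i}(X_i-\bar X)^2$ be the sample variance. As $N\to\infty$,
\[
        \sup\sqrt{\Var(S_N^2)}=\frac{2\pi\rho(1-\rho)}{1+\rho}\cdot\frac{1+o(1)}{\log\log N},
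\]
where the supremum is over all $(X_1,\dots,X_N)$ with $\law(X_i,X_j)=\Gamma_2$ for all $i\ne j$.
\end{theorem}

Theorem~\ref{thm:vector} extends Theorem~\ref{thm:main} to random vectors.

\begin{remark*}
(i) The slow rate does not occur at the endpoints $\rho\in\{0,1\}$, where
\[
        \dK(\law(X_1,\dots,X_k),\Gamma_k)\le C_k\Delta .
\]
Indeed, let $\Phi$ be the standard normal distribution function. If $\rho=0$, then $D(x)=\eta(-\infty,x]-\Phi(x)$ satisfies $|\E D(x)|\le\Delta$ and $\E D(x)^2\le3\Delta$ by \eqref{eq:sampling} below, and one expands $\E\prod_i(\Phi(x_i)+D(x_i))$. If $\rho=1$, one uses $\Pp(X_1\le x<X_2)\le2\varepsilon$.

(ii) Since $\X(\infty,0)\subset\X(\infty,\varepsilon)$ for all $\varepsilon>0$, Theorem~\ref{thm:main} and (i) contain \cite[Theorem~1.1]{ZZ}.

(iii) The lower bounds remain true if $\X(N,\varepsilon)$ is defined using $\dTV$. We do not determine an asymptotic constant in Theorem~\ref{thm:main}.
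\end{remark*}

\subsection{Proof outline}

Rescale so that the target for $\eta$ has variance one, and let $F(z)=e^{-z^2/2}\int e^{zx}\eta(\mathrm dx)$. Following Zheng and Zhou~\cite{ZZ}, we first study the difference of two independent samples from $\eta$. Its law is encoded by $F(z)F(-z)$, which is nonnegative on both coordinate axes. Our hypothesis controls this function only in a disc of radius $R\approx\sqrt{\log(1/\Delta)}$, so Hardy's theorem~\cite{Hardy} is not available. We replace it by a maximum principle with an explicit barrier, which gains a factor $1/\log R$. This is the source of the second logarithm. A Bernstein-type inequality then gives the sharp bound on the variance of $\eta$.

In place of Cram\'er's theorem we count the zeros of $F$, and obtain an Edgeworth expansion of $\eta$. In the $k$-point law, the variance term of this expansion is a linear combination of two-point quantities, so it cancels. What remains is the third cumulant, of order $\ell^{-3/2}$.

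For the lower bounds we construct three functions which satisfy $\sum_jF_j(z)F_j(-z)=1$ exactly in a strip $|\im z|<R$, and whose growth is modeled on the barrier. They define a random measure whose pair law is Gaussian up to a relative error $e^{-c_0R^2}$. For finite $N$ this error can be removed by reweighting.

Several ingredients have precedents. Phragm\'en--Lindel\"of estimates in sectors near Hardy's threshold appear in Vemuri~\cite{Vemuri} and Neyt, Toft and Vindas~\cite{NTV}. Normal approximation from information on zeros is developed by Michelen and Sahasrabudhe~\cite{MS} and Eremenko and Fryntov~\cite{EF}. The construction uses the classical solution of scalar Riemann--Hilbert problems~\cite{Musk}, and the reweighting uses Hoeffding's projections~\cite{Hoeffding}.

\subsection{Organization}

Section~\ref{sec:prelim} contains the local Hardy estimate, the passage to a random measure, and some classical tools. The upper bounds in Theorems~\ref{thm:main}--\ref{thm:variance} are proved in Section~\ref{sec:upper} and the lower bounds in Section~\ref{sec:lower}. Section~\ref{sec:vector} treats random vectors.

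\section{Preliminaries}\label{sec:prelim}

From now on all variables are divided by $\sqrt{1-\rho}$, which does not affect our distances. Thus $\Gamma_k$ is the law of $(M_0+\xi_i)_{i\le k}$, where $M_0\sim\Normal(0,c)$ and the $\xi_i\sim\Normal(0,1)$ are independent. Here and below,
\[
        c:=\frac{\rho}{1-\rho},\qquad \theta:=\frac{2c}{1+2c}=\frac{2\rho}{1+\rho}.
\]
We write $\varphi=\Phi'$ and $\wh\mu(t)=\int e^{it\cdot x}\mu(\mathrm dx)$. The letters $C$ and $c_0$ denote positive constants which may change from line to line and may depend on fixed parameters such as $\rho$ and $k$.

\subsection{A local Hardy estimate}

\begin{lemma}\label{lem:hardy}
Let $a>\pi\theta$. There are $\lambda_*$ and $C$, depending only on $a$ and $c$, with the following property. If $T>0$, $u$ is subharmonic on $\Cc$, and
\begin{equation}\label{eq:obstacle}
        u(te^{i\alpha})\le t\min\{\sin^2(\alpha/2),\,2c\cos^2(\alpha/2)\},
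        \qquad 0\le t\le T,\ \alpha\in\R,
\end{equation}
then
\[
        u(w)\le\frac{a|\im w|}{\lambda}+\frac{C|w|}{\lambda^2}
        \qquad\text{whenever }\lambda:=\log\frac{T}{|w|}\ge\lambda_* .
\]
\end{lemma}

\begin{proof}
By symmetry it suffices to consider $w=te^{i\alpha}$ with $0\le\alpha\le\pi$. Put $b=\pi\theta$, $a'=a/(2c)$ and $b'=b/(2c)=\pi-b$, so that $a>b$ and $a'>b'$. Consider the harmonic function
\[
        V_T(w):=\im\frac{aw}{\log T-\log w+ib}
        =at\,\frac{\lambda\sin\alpha+(\alpha-b)\cos\alpha}{\lambda^2+(\alpha-b)^2}
\]
on the domain
\[
        \Omega_T:=\{w:\lambda>\lambda_0,\ 2a/\lambda<\alpha<\pi-2a'/\lambda\}.
\]
As $\lambda\to\infty$, on the two lateral boundary curves we have
\begin{align*}
 V_T&=\bigl(a(2a-b)+o(1)\bigr)t\lambda^{-2},& u&\le a^2t\lambda^{-2}
        &&\text{if }\alpha=2a/\lambda,\\
 V_T&=\bigl(a(2a'-b')+o(1)\bigr)t\lambda^{-2},& u&\le aa't\lambda^{-2}
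        &&\text{if }\alpha=\pi-2a'/\lambda .
\end{align*}
Between these curves, $\lambda\sin\alpha+(\alpha-b)\cos\alpha\ge\min\{2a-b,2a'-b'\}-o(1)$. We may therefore fix $\lambda_0$ and $c_1>0$ such that $u\le V_T$ on both curves and $V_T\ge c_1t\lambda^{-2}$ on $\overline{\Omega}_T\setminus\{0\}$. At the origin, $u\le0$ and $V_T$ tends to zero.

On the arc $\lambda=\lambda_0$ we have $u\le t\le KV_T$, where $K=\max\{1,\lambda_0^2/c_1\}$. By the maximum principle, $u\le KV_T$ in $\Omega_T$. At points outside $\Omega_T$ with $\lambda>\lambda_0$, \eqref{eq:obstacle} gives $u\le Ct\lambda^{-2}$. Hence $u\le C_1t/\lambda$ whenever $\lambda>\lambda_0$.

Now choose $\lambda_1>0$ with $C_1/(\lambda_0+\lambda_1)\le c_1\lambda_0^{-2}$, and let $T'=Te^{-\lambda_1}$. The bound just proved gives $u\le V_{T'}$ on the outer arc of $\Omega_{T'}$. This inequality also holds on the rest of $\partial\Omega_{T'}$, and so it holds in $\Omega_{T'}$. There $V_{T'}(w)=a\im w/\lambda+O(t\lambda^{-2})$, where still $\lambda=\log(T/t)$. Outside $\Omega_{T'}$ we use \eqref{eq:obstacle} again.
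\end{proof}

\subsection{De Finetti approximation}

For a random probability measure $\eta$ on $\R$ and $R\ge1$, we say that $\eta$ satisfies $(\mathrm H_R)$ if $\E\int e^{tx}\eta(\mathrm dx)<\infty$ for all real $t$, and the random entire function
\[
        F(z):=e^{-z^2/2}\int e^{zx}\eta(\mathrm dx)
\]
obeys
\begin{equation}\label{eq:H}
        \bigl|\E F(z)F(z')-e^{c(z+z')^2/2}\bigr|\le e^{-R},
        \qquad z,z'\in\Cc,\ |z|,|z'|\le R .
\end{equation}
The left side vanishes when $\E\eta^{\otimes2}=\Gamma_2$.

For the empirical or directing measure of an exchangeable sequence, comparison of sampling with and without replacement gives (see~\cite{DF})
\begin{equation}\label{eq:sampling}
        \dTV\bigl(\law(X_1,\dots,X_k),\E\eta^{\otimes k}\bigr)\le\binom k2\frac1N .
\end{equation}

\begin{lemma}\label{lem:reduction}
Let $\eta$ belong to a sequence in $\X(N,\varepsilon)$, where $\Delta>0$ is small. Put $L=\log(1/\Delta)$ and $R=\sqrt L/\ell$. Let $\eta'$ be the image of $\eta$ under the nearest-point map $x\mapsto x^\circ$ onto $[-\sqrt L,\sqrt L]$. Then $\eta'$ satisfies $(\mathrm H_R)$, and $\E\dTV(\eta,\eta')\le e^{-c_0L}$. If $\varepsilon=0$, then $\eta$ itself satisfies $(\mathrm H_R)$.
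\end{lemma}

\begin{proof}
We have $\E\dTV(\eta,\eta')\le\Pp(|X_1|>\sqrt L)\le e^{-c_0L}$. By \eqref{eq:sampling}, $\dK(\E\eta^{\otimes2},\Gamma_2)\le\Delta$. Since
\[
        e^{zx^\circ}=e^{z\sqrt L}-\int_{-\sqrt L}^{\sqrt L}ze^{zy}\ind_{\{x\le y\}}\dd y,
\]
the integrals of $\exp(zx_1^\circ+z'x_2^\circ)$ against $\E\eta^{\otimes2}$ and $\Gamma_2$ differ by at most
\[
        \Delta(1+2R\sqrt L)^2e^{2R\sqrt L}=e^{-L+o(L)}.
\]
By Cauchy--Schwarz, removing the truncation under $\Gamma_2$ costs at most $e^{CR^2-c_0L}$. The factor $e^{-(z^2+z'^2)/2}$ has modulus at most $e^{R^2}$. As $R^2=o(L)$, this proves \eqref{eq:H} for $\eta'$.

If $\varepsilon=0$, then $\E\eta^{\otimes2}=(1-N^{-1})\Gamma_2+N^{-1}\law(X_1,X_1)$. The left side of \eqref{eq:H} for $\eta$ is then at most $e^{CR^2}/N\le e^{-R}$.
\end{proof}

\subsection{Classical tools}\label{sec:tools}

\emph{Trigonometric polynomials.} Let $P\ge0$ be a trigonometric polynomial of degree at most $2n$. By the Fej\'er--Riesz theorem \cite[Section~1.2]{Szego}, $P=|Q|^2$ for a complex trigonometric polynomial $Q$ of degree at most $n$. M.~Riesz's interpolation formula \cite[Chapter~X]{Zygmund} states that $Q'(0)=n\sum_{j=1}^{2n}(-1)^{j+1}\pi_jQ(s_j)$, where $s_j=(2j-1)\pi/(2n)$ and the weights $\pi_j=(2n\sin(s_j/2))^{-2}$ sum to one. Consequently,
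\begin{equation}\label{eq:riesz}
        P'(0)^2\le4n^2P(0)\sum_{j=1}^{2n}\pi_jP(s_j).
\end{equation}

\emph{The Poisson--Jensen formula.} Let $F$ be entire, with $F(0)=1$ and zeros $z_j$ listed with multiplicity, and write $\log F(z)=\sum_{n\ge1}f_nz^n$ near zero. Differentiating the Poisson--Jensen formula \cite[Chapter~1]{Hayman} at zero gives, for $r>0$,
\begin{equation}\label{eq:PJ}
        f_n=\frac1{\pi r^n}\int_0^{2\pi}e^{-in\alpha}\log|F(re^{i\alpha})|\dd\alpha
        -\frac1n\sum_{|z_j|<r}\Bigl(\frac1{z_j^n}-\frac{\bar z_j^{\,n}}{r^{2n}}\Bigr).
\end{equation}

\emph{Esseen's inequality.} If $\mu$ is a probability measure on $\R$ and $\nu$ is a signed measure of total mass one with a Schwartz density $p$, then by \cite[Section~XVI.3]{Feller},
\begin{equation}\label{eq:esseen}
        \dK(\mu,\nu)\le\frac1\pi\int_{-R}^R\frac{|\wh\mu(t)-\wh\nu(t)|}{|t|}\dd t+\frac{24\sup|p|}{\pi R}.
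\end{equation}

\emph{Cauchy integrals.} Let $\Hol$ be the Banach algebra of functions on $\R\cup\{\infty\}$ that are H\"older continuous of order $1/2$ in the chordal metric. A bound $|g'(t)|\le C/(1+t^2)$ makes $g$ Lipschitz in this metric. Hence pointwise convergence together with a uniform bound of this form implies convergence in $\Hol$. For $g\in\Hol$ with $g(\infty)=0$, put
\[
        \Cau g(w):=\frac1{2\pi i}\int_\R\frac{g(t)}{t-w}\dd t,\qquad w\notin\R .
\]
We use the Plemelj--Privalov theorem \cite[Chapter~2]{Musk}, transferred from the circle by a M\"obius map. It says that $|\Cau g|\le C\|g\|_\Hol$, that $\Cau g$ extends continuously to each closed half-plane, and that its upper and lower boundary values satisfy
\begin{equation}\label{eq:plemelj}
        \Cau_+g-\Cau_-g=g,\qquad \|\Cau_\pm g\|_\Hol\le C\|g\|_\Hol,\qquad \Cau_\pm g(\infty)=0 .
\end{equation}

\section{Proof of the upper bounds}\label{sec:upper}

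Until Section~\ref{sec:upper-end}, $\eta$ is any random measure satisfying $(\mathrm H_R)$, $R$ is large, and
\[
        \beta:=\frac1{\log R^2}.
\]
All estimates are uniform in $\eta$. Let $M$, $1+\delta$ and $\kappa$ be the mean, variance and third cumulant of $\eta$, so that
\[
        \log F(z)=Mz+\frac{\delta z^2}2+\frac{\kappa z^3}6+\cdots
\]
near zero. Taking $z=\pm1$ and $z'=0$ in \eqref{eq:H} gives $\E\int e^{|x|}\eta(\mathrm dx)\le C$. In particular, each moment of $M$, $\delta$ and $\kappa$ is bounded by a constant.

\subsection{The variance}

Define a random entire function $G$ by
\[
        G(z^2):=F(z)F(-z).
\]
Then $G(0)=1$ and $G'(0)=\delta$. Also $G\ge0$ on $\R$, because $F>0$ on $\R$ and $G(-t^2)=|F(it)|^2$. For $z=x+iy$ with $|z|\le R$,
\begin{equation}\label{eq:two-bounds}
        |F(z)|\le e^{y^2/2}F(x),\qquad \E|F(z)|^2\le(1+e^{-R})e^{2cx^2},
\end{equation}
the second bound being a consequence of \eqref{eq:H} with $z'=\bar z$. Using $\E F(x)F(-x)\le1+e^{-R}$ with the first bound, and Cauchy--Schwarz with the second, we get
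\begin{equation}\label{eq:G-obstacle}
        \E|G(z^2)|\le(1+e^{-R})\exp\bigl(\min\{y^2,2cx^2\}\bigr).
\end{equation}
Since $G$ is an entire function with values in $L^1(\Pp)$, the function $\log\E|G|$ is subharmonic. Lemma~\ref{lem:hardy} with $T=R^2$ shows that, for each fixed $a>\pi\theta$,
\begin{equation}\label{eq:G-sharp}
        \E|G(w)|\le2\exp\Bigl(\frac{a|\im w|}\lambda+\frac{C|w|}{\lambda^2}\Bigr),
        \qquad\lambda=\log\frac{R^2}{|w|}\ge\lambda_* .
\end{equation}
In particular,
\begin{equation}\label{eq:G-crude}
        \E|G(w)|\le2e^{C\beta|w|},\qquad|w|\le R .
\end{equation}

\begin{proposition}\label{prop:variance}
As $R\to\infty$, we have $\|\delta\|_2\le(\pi\theta+o(1))\beta$.
\end{proposition}

\begin{proof}
Fix $a_1>a>\pi\theta$, and then $y_0>0$ with $a\sinh y_0<a_1y_0$. The periodic entire function
\[
        g(s):=G(\beta^{-3/2}\sin s)=\sum_{j\in\mathbb Z}g_je^{ijs}
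\]
satisfies $g(0)=1$ and $g'(0)=\beta^{-3/2}\delta$. For real $s$ we have $g(s)\ge0$, and $\E g(s)\le1+e^{-R}$ by \eqref{eq:G-obstacle}. Computing $g_j$ on the lines $\im s=\pm y_0$ and using \eqref{eq:G-sharp} gives
\[
        \E|g_j|\le2\exp\bigl((a+o(1))\beta^{-1/2}\sinh y_0-|j|y_0\bigr).
\]
Let $n=\lceil a_1\beta^{-1/2}/2\rceil$ and $Y=\sum_{|j|>2n}|jg_j|$. Then $\E Y\le Ce^{-c_0\beta^{-1/2}}$.

The trigonometric polynomial $P(s)=Y+\sum_{|j|\le2n}g_je^{ijs}$ satisfies $0\le P\le g+2Y$ and $|P'-g'|\le Y$ on $\R$. On the event $\{Y\le\beta\}$, \eqref{eq:riesz} therefore gives
\[
        \beta^{-3/2}|\delta|\le\beta+2n(1+2\beta)^{1/2}\Bigl(2\beta+\sum_j\pi_jg(s_j)\Bigr)^{1/2}.
\]
The nodes and weights are deterministic, so $\|\delta\ind_{\{Y\le\beta\}}\|_2\le(a_1+o(1))\beta$. On the other hand,
\[
        \E[\delta^2\ind_{\{Y>\beta\}}]\le(\E\delta^4)^{1/2}(\E Y/\beta)^{1/2}=o(\beta^2).
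\]
Since $a_1>\pi\theta$ was arbitrary, the proposition follows.
\end{proof}

\subsection{Higher cumulants}

\begin{lemma}\label{lem:zeros}
There is a random variable $\Lambda>0$ with $\E\Lambda^4\le C\beta^2$ such that $|\delta|\le\Lambda^2$, $|\kappa|\le\Lambda^3$, and
\[
        \Bigl|e^{-Mz}F(z)-1-\frac{\delta z^2}2-\frac{\kappa z^3}6\Bigr|\le C\Lambda^4|z|^4
        \qquad\text{whenever }\Lambda|z|\le1 .
\]
\end{lemma}

\begin{proof}
Let $r=\sqrt R/e$, let $z_j$ be the zeros of $F$, and put
\[
        A:=1+\frac2\pi\int_0^{2\pi}\log^+|F(re^{i\alpha})|\dd\alpha,\qquad
        S:=\frac A{r^3}+\sum_{|z_j|<r}\frac1{|z_j|^3}.
\]
The mean of $\log|F|$ on $|z|=r$ is nonnegative, so the first term in \eqref{eq:PJ} has modulus at most $Ar^{-n}$. Hence the Taylor coefficients of $\log F$ satisfy $|f_n|\le S^{n/3}$ for $n\ge3$. All the pointwise assertions follow with $\Lambda=|\delta|^{1/2}+2S^{1/3}$. By Proposition~\ref{prop:variance}, it remains to show that
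\begin{equation}\label{eq:S}
        \|S\|_{4/3}\le C\beta^{3/2}.
\end{equation}

We use the fact that $Y\ge0$ and $\E e^Y\le e^K$ imply $\|Y\|_2\le K+2$. By \eqref{eq:two-bounds}, it gives $\|A\|_2\le Cr^2$. The term $Ar^{-3}$ thus contributes $O(1/r)=o(\beta^{3/2})$.

Let $J(t)=\sum_j\log^+(t/|z_j|)$. By Jensen's formula, $2J(t)$ is the mean of $\log|G|$ on the circle of radius $t^2$. Jensen's inequality and \eqref{eq:G-crude} give
\begin{equation}\label{eq:J}
        \E e^{2J(t)}\le2e^{C\beta t^2},\qquad\|J(t)\|_2\le C(1+\beta t^2),\qquad t\le\sqrt R .
\end{equation}
Put $t_0=\beta^{-1/2}$. There are at most $J(et)$ zeros in $|z|\le t$. So, for each integer $m\ge0$, the zeros with $e^mt_0<|z_j|\le\min\{e^{m+1}t_0,r\}$ contribute at most $Ce^{2m}(e^mt_0)^{-3}$ in $L^2$. These bounds sum to $O(\beta^{3/2})$.

Finally, since $F>0$ on $\R$, its zeros form nonreal conjugate pairs. A sum of numbers that are all at least $2$ does not exceed their product. Therefore
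\[
        \sum_{|z_j|\le t_0}\Bigl(\frac{2t_0}{|z_j|}\Bigr)^3
        \le2\prod_{|z_j|\le t_0,\ \im z_j>0}\Bigl(\frac{2t_0}{|z_j|}\Bigr)^3
        \le2e^{3J(2t_0)/2}.
\]
By \eqref{eq:J}, the right side is bounded in $L^{4/3}$. This proves \eqref{eq:S}.
\end{proof}

For real $t$, put
\[
        H(t):=e^{-iMt}F(it)=e^{-iMt+t^2/2}\,\wh\eta(t),\qquad
        \psi(t):=\frac{\delta(it)^2}2+\frac{\kappa(it)^3}6 .
\]

\begin{lemma}\label{lem:expansion}
For $|t|\le R$,
\[
        \E|H(t)-1|^2+\E|H(t)-1-\psi(t)|\le C\beta^2t^4 .
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:zeros}, both integrands are at most $C\Lambda^4t^4$ outside the event $B=\{\Lambda|t|>1\}$. On $B$ we have $1+|\delta|t^2+|\psi(t)|\le C\Lambda^4t^4$. It therefore suffices to prove $\E[|H(t)|^2\ind_B]\le C\beta^2t^4$.

If $\beta t^2\ge1$, this follows from $\E|H(t)|^2\le2$. If $\beta t^2<1$, then Cauchy's formula on $|w|=2/\beta$ and \eqref{eq:G-crude} give $\E|G(-t^2)-1+\delta t^2|\le C\beta^2t^4$. Since $|H(t)|^2=G(-t^2)$,
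\[
        \E[|H(t)|^2\ind_B]\le\E[(1+|\delta|t^2)\ind_B]+C\beta^2t^4\le C\beta^2t^4.\qedhere
\]
\end{proof}

\subsection{Edgeworth expansions}

The next two propositions identify the leading errors. They are used for the lower bounds as well.

\begin{proposition}\label{prop:directing}
We have
\[
        \E\Bigl|\inf_m\dK\bigl(\eta,\Normal(m,1)\bigr)-\frac{|\delta|}{2\sqrt{2\pi e}}\Bigr|\le C\beta^{3/2}.
\]
\end{proposition}

\begin{proof}
Let $\nu$ be the signed measure with distribution function $(\Phi+\frac\delta2\varphi')(x-M)$. Then $\wh\nu(t)=e^{iMt-t^2/2}(1-\delta t^2/2)$. By \eqref{eq:esseen}, Lemma~\ref{lem:expansion} and the bound $\E|\kappa|\le C\beta^{3/2}$, we have $\E\dK(\eta,\nu)\le C\beta^{3/2}$.

The maximum and minimum of $\frac\delta2\varphi'$ are $\pm|\delta|/(2\sqrt{2\pi e})$, while $\Phi(x-M)-\Phi(x-m)$ has constant sign in $x$. Thus $\inf_m\dK(\nu,\Normal(m,1))$ is attained at $m=M$ and equals $|\delta|/(2\sqrt{2\pi e})$.
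\end{proof}

\begin{proposition}\label{prop:marginals}
Let $k\ge3$ and $\mu_k=\E\eta^{\otimes k}$. Let $\nu_k$ be the signed measure on $\R^k$ with density
\[
        -\frac12\sum_{j<l<m}\partial_j\partial_l\partial_m\,\E\Bigl[\kappa\prod_{n=1}^k\varphi(x_n-M)\Bigr].
\]
Then $|\nu_k|(\R^k)\le C\beta^{3/2}$ and $\dcv(\mu_k,\Gamma_k+\nu_k)\le C\beta^{7/4}$.
\end{proposition}

\begin{proof}
The first bound follows from $\E|\kappa|\le C\beta^{3/2}$.

Let $t\in\R^k$ with $|t|\le R/k$, and put $s=\sum_jt_j$. By symmetry we may assume that $|t_1|=\max_j|t_j|$. Write $b_j=e^{iMt_j-t_j^2/2}$, so that $\wh\eta(t_j)=b_jH(t_j)$. Telescoping twice,
\begin{multline*}
        \prod_j\wh\eta(t_j)=\Bigl(1+\sum_j(H(t_j)-1)\Bigr)\prod_jb_j\\
        +\sum_{j<l}(H(t_j)-1)(H(t_l)-1)\prod_{n\le l}b_n\prod_{n>l}\wh\eta(t_n).
\end{multline*}
All the $b_n$ and $\wh\eta(t_n)$ have modulus at most one, and $|b_1|\le e^{-|t|^2/(2k)}$. Lemma~\ref{lem:expansion} yields
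\begin{equation}\label{eq:k-point}
        \wh\mu_k(t)=e^{-|t|^2/2}\,\E\Bigl[e^{iMs}\Bigl(1+\sum_j\psi(t_j)\Bigr)\Bigr]
        +O\bigl(\beta^2|t|^4e^{-|t|^2/(2k)}\bigr).
\end{equation}
Next, $F(iv)F(i(s-v))=e^{iMs}H(v)H(s-v)$. For $v\in\{0,t_1,\dots,t_k\}$, Lemma~\ref{lem:expansion} and \eqref{eq:H} therefore give
\begin{equation}\label{eq:two-point}
        \E\bigl[e^{iMs}\bigl(1+\psi(v)+\psi(s-v)\bigr)\bigr]=e^{-cs^2/2}+O\bigl(\beta^2(1+|t|^4)\bigr).
\end{equation}
By expanding the quadratic and cubic parts separately, one checks the identity
\begin{equation}\label{eq:identity}
\begin{split}
        1+\sum_j\psi(t_j)={}&\Bigl(1-\frac k2\Bigr)\bigl(1+\psi(s)\bigr)
        +\frac12\sum_j\bigl(1+\psi(t_j)+\psi(s-t_j)\bigr)\\
        &+\frac\kappa2\sum_{j<l<m}(it_j)(it_l)(it_m).
\end{split}
\end{equation}
The weights on the first line sum to one. Substituting \eqref{eq:identity} and \eqref{eq:two-point} into \eqref{eq:k-point}, we obtain
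\begin{equation}\label{eq:fourier}
        |\wh\mu_k(t)-\wh\Gamma_k(t)-\wh\nu_k(t)|\le C\beta^2(1+|t|^4)e^{-|t|^2/(2k)},\qquad|t|\le R/k .
\end{equation}

Let $\widetilde\mu=\mu_k*\Normal(0,\beta^8I)$, and let $p$ be the density of $\Gamma_k+\nu_k$. Both $p$ and $\nabla p$ are bounded by $C$, so the same convolution changes $p$ by $O(\beta^4)$. Since $R=e^{1/(2\beta)}$, the frequencies $|t|>R/k$ contribute $O(\beta^2)$ to the Fourier inversion integrals of the convolved measures. By \eqref{eq:fourier}, the density of $\widetilde\mu$ is thus $p+O(\beta^2)$ uniformly. In particular it is bounded.

Let $B$ be the centered ball of volume $\beta^{-1/4}$. The measures $\mu_k$, $\Gamma_k$ and $|\nu_k|$ have bounded moments of every order, so they give mass $O(\beta^2)$ to $B^c$. It is therefore enough to consider convex sets $K\subset B$. For these,
\[
        |\widetilde\mu(K)-(\Gamma_k+\nu_k)(K)|\le C\beta^{7/4}.
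\]
The $\beta^2$-neighborhood $K'$ of $\partial K$ has volume $O(\beta^{7/4})$, because surface area is monotone under inclusion of convex sets. With $Z\sim\Normal(0,I)$,
\[
        |\mu_k(K)-\widetilde\mu(K)|\le\widetilde\mu(K')+\Pp(\beta^4|Z|\ge\beta^2)\le C\beta^{7/4}.\qedhere
\]
\end{proof}

\subsection{Completion of the upper bounds}\label{sec:upper-end}

Take a sequence in $\X(N,\varepsilon)$, and let $R$ and $\eta'$ be as in Lemma~\ref{lem:reduction}. Then $\beta=(1+o(1))/\ell$, and the errors in \eqref{eq:sampling} and Lemma~\ref{lem:reduction} are smaller than any power of $1/\ell$.

Proposition~\ref{prop:marginals}, applied to $\eta'$, proves the upper bound in Theorem~\ref{thm:main}. Propositions~\ref{prop:variance} and~\ref{prop:directing} prove the upper bound in Theorem~\ref{thm:directing}, since
\[
        \frac{\pi\theta}{2\sqrt{2\pi e}}=\sqrt{\frac\pi{2e}}\,\frac\rho{1+\rho}.
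\]
In Theorem~\ref{thm:variance}, an independent uniform permutation puts the sequence in $\X(N,0)$ without changing $S_N^2$. Its empirical measure satisfies $(\mathrm H_R)$, and $S_N^2=\frac N{N-1}(1+\delta)$. Proposition~\ref{prop:variance} gives $\sqrt{\Var(S_N^2)}\le(\pi\theta+o(1))/\ell$. Undoing the normalization multiplies this by $1-\rho$, as required.

\section{Proof of the lower bounds}\label{sec:lower}

Fix $0<q<q'<1$ and $0<\tau\le1/10$. Constants in this section may depend on these parameters. Let $R\to\infty$, and set
\[
        T:=R^2\log R,\qquad\sigma:=\frac{\pi q}{2\log T},\qquad
        W(\zeta):=\exp\Bigl(\frac{q'(\im\zeta)^2}{2\sigma}\Bigr).
\]
We work in the strip $\Sigma_R=\{\zeta:|\im\zeta|<\sqrt\sigma R\}$ and in the parabolic domain $\Pi_R=\{\zeta^2:\zeta\in\Sigma_R\}$. Both exhaust $\Cc$ as $R\to\infty$, and $\Pi_R\cap\R=(-\sigma R^2,\infty)$. If $\zeta=\sqrt\sigma(x+iy)$, then $\zeta\in\Sigma_R$ means $|y|<R$, and $W(\zeta)=e^{q'y^2/2}$.

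\subsection{Approximation with Gaussian growth}

\begin{lemma}\label{lem:approx}
Let $\gamma_+,\gamma_-\ge0$, and let $f$ be an entire function with
\[
        |f(\omega)|\le C(1+|\omega|)^{-3}e^{\gamma_\pm|\im\omega|}\qquad\text{for }\pm\im\omega\ge0 .
\]
For large $R$ there are functions $f_R$ on $\Pi_R\cup\R$, holomorphic in $\Pi_R$, such that:
\begin{enumerate}
\item[(i)] $f_R\to f$ locally uniformly in $\Cc$;
\item[(ii)] $f_R|_\R$ vanishes at infinity and converges to $f|_\R$ in $\Hol$;
\item[(iii)] $|f_R(\zeta^2)|\le CW(\zeta)^{\gamma_\pm}$ for $\zeta\in\Sigma_R$ with $\pm\im\zeta^2\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\omega\notin\R$ define, using the principal logarithm,
\[
        D(\omega):=\log(\sigma T)-\log(-\omega),\qquad\Psi(\omega):=\frac{\omega\log T}{D(\omega)}.
\]
Then $\Psi(\bar\omega)=\overline{\Psi(\omega)}$, and $\Psi(\omega)-\omega\to0$ uniformly on bounded sets.

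Let $\omega=\sigma(x+iy)^2=\sigma te^{i\alpha}$, where $|y|<R$ and $0<\alpha<\pi$. We claim that, for large $R$,
\begin{equation}\label{eq:Psi}
        \im\Psi(\omega)\le q'y^2/2 .
\end{equation}
With $\lambda=\log(T/t)$, we have $y^2=t\sin^2(\alpha/2)$ and
\[
        \Psi(\omega)=\frac{\pi q}2\cdot\frac{te^{i\alpha}}{\lambda+i(\pi-\alpha)}.
\]
For every real $\lambda$, the point $1/(\lambda+i(\pi-\alpha))$ lies on the circle through zero centered at $-i/(2(\pi-\alpha))$. Hence
\[
        \im\Psi(\omega)\le\frac{\pi q}2\cdot\frac{t(1-\cos\alpha)}{2(\pi-\alpha)}=\frac{\pi q\,y^2}{2(\pi-\alpha)}.
\]
This proves \eqref{eq:Psi} when $\alpha\le\pi(1-q/q')$. For larger $\alpha$ we have $t\le Cy^2\le CR^2$, so $\lambda\ge\log\log R-C$ and $|\Psi(\omega)|=o(1)y^2$. The claim follows.

Let $\Psi_\pm$ be the upper and lower boundary values of $\Psi$ on $I=[-2\sigma R^2,\infty)$. They are continuous, vanish at zero, and satisfy $\pm\im\Psi_\pm\le0$. On $I\setminus\{0\}$ the boundary values of $D$ have modulus at least one, and at least $\frac13\log T$ where $|\omega|\le\sqrt T$. Since $\Psi'=(D^{-1}+D^{-2})\log T$, we get $|\Psi_\pm'(\omega)|\le C(1+|\omega|)$ there.

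Now put
\[
        m(\omega):=\exp\bigl(\mp i\gamma_\pm(\Psi(\omega)-\omega)\bigr)\qquad\text{for }\pm\im\omega>0 .
\]
By \eqref{eq:Psi}, $fm$ satisfies the bound in (iii), and $fm\to f$ uniformly on bounded sets. It remains to remove its jump across $\R$.

The boundary values of $m$ on $I$ satisfy $|m_\pm|\le1$ and $|m_\pm'(\omega)|\le C(1+|\omega|)$. Choose a smooth $\chi:\R\to[0,1]$ with $|\chi'|\le1$ which equals one on $[-\sigma R^2,\infty)$ and vanishes outside $I$. Set $g_\pm=\chi fm_\pm$. By Cauchy's estimate, $|f'(\omega)|\le C(1+|\omega|)^{-3}$ on $\R$, and so $|g_\pm'(\omega)|\le C(1+\omega^2)^{-1}$. As $g_\pm\to f$ pointwise, the convergence holds in $\Hol$. Thus $g:=g_+-g_-\to0$ in $\Hol$. Define
\[
        f_R:=fm-\Cau g\quad\text{on }\Pi_R\setminus\R,\qquad
        f_R:=g_+-\Cau_+g=g_--\Cau_-g\quad\text{on }\R .
\]
By \eqref{eq:plemelj}, $f_R$ is continuous in $\Pi_R$, hence holomorphic there by Morera's theorem. Since $\Cau g\to0$ uniformly and $\Cau_\pm g\to0$ in $\Hol$, properties (i)--(iii) hold.
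\end{proof}

\subsection{An exact identity in a strip}

\begin{proposition}\label{prop:strip}
For large $R$ there are holomorphic functions $F_1,F_2,F_3$ on $\Sigma_R$, real on $\R$, such that
\begin{equation}\label{eq:partition}
        \sum_{j=1}^3F_j(\zeta)F_j(-\zeta)=1,\qquad|F_j(\zeta)|\le CW(\zeta).
\end{equation}
As $R\to\infty$, they converge locally uniformly in $\Cc$, and uniformly on $\R$, to entire functions $F_j^\infty$. On $\R$, each $F_j^\infty$ is uniformly continuous and bounded below by a positive constant. The numbers
\[
        p_j:=F_j^\infty(0)^2,\qquad\delta_j:=(\log F_j^\infty)''(0),\qquad\kappa_j:=(\log F_j^\infty)'''(0)
\]
satisfy, with $K:=(1+3\tau)^2+2\tau^2$,
\begin{equation}\label{eq:limits}
        \sum_jp_j|\delta_j|\ge\frac{2(1-4\tau)}K,\qquad\sum_jp_j\kappa_j>0 .
\end{equation}
\end{proposition}

\begin{proof}
Let
\[
        s(\omega):=\Bigl(\frac{\sin\tau\omega}{\tau\omega}\Bigr)^4,\qquad
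        b(\omega):=s(\omega)\exp\Bigl(\frac{i\pi}4+i(1-4\tau)\omega\Bigr).
\]
Apply Lemma~\ref{lem:approx} to $s$ with $\gamma_\pm=1/2$, and to $b$ with $\gamma_+=0$ and $\gamma_-=1$. Writing $f^*(\omega)=\overline{f(\bar\omega)}$, put
\[
        U:=\tau+\frac{s_R+s_R^*}2,\qquad B_1:=\frac{b_R+b_R^*}2,\qquad B_2:=\frac{b_R-b_R^*}{2i}.
\]
These functions are real on $\R$. At $\omega=\zeta^2$, each of $U^2$, $B_1$ and $B_2$ is $O(W(\zeta))$. The same is true of $B_1^2+B_2^2=b_Rb_R^*$, because in each half-plane one of the two factors is bounded. Define
\begin{gather*}
        P_j:=U-B_j,\qquad Q_j:=U+B_j\qquad(j=1,2),\\
        P_3:=\frac{K-2U^2+b_Rb_R^*}{1+3\tau},\qquad Q_3:=1+3\tau .
\end{gather*}
Then $\sum_jP_jQ_j=K$, all six functions are $O(W(\zeta))$ at $\zeta^2$, and $P_j(\infty)=Q_j(\infty)$. They converge locally uniformly and in $\Hol$ to limits $P_j^\infty$ and $Q_j^\infty$. On $\R$ we have $|b|=s\in[0,1]$ and
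\begin{equation}\label{eq:P3}
        P_3^\infty Q_3=(1+3\tau)^2-4\tau s-s^2\ge2\tau .
\end{equation}
So all six limits are at least $\tau$ on $\R$, and $P_j,Q_j\ge\tau/2$ on $\R$ for large $R$.

For $v\in\R$, let $g_j(v)=\log(Q_j/P_j)(-v^2)$. This function is real and even, and it vanishes at infinity. It converges in $\Hol$, because $v\mapsto-v^2$ is Lipschitz in the chordal metric. The function $\Theta_j(\zeta)=\Cau g_j(i\zeta)$ is holomorphic off the imaginary axis, odd, uniformly bounded, and uniformly convergent as $R\to\infty$. For real $x\ne0$,
\begin{equation}\label{eq:Theta}
        \Theta_j(x)=\frac1{2\pi}\int_\R\frac{x\,g_j(v)}{x^2+v^2}\dd v\in\R .
\end{equation}
Set
\[
        F_j(\zeta):=\frac{e^{\Theta_j(\zeta)}}{\sqrt K}\cdot
        \begin{cases}P_j(\zeta^2),&\re\zeta>0,\\ Q_j(\zeta^2),&\re\zeta<0.\end{cases}
\]
By \eqref{eq:plemelj}, the two expressions have the same boundary values on the imaginary axis. Thus $F_j$ is holomorphic in $\Sigma_R$. Since $\Theta_j$ is odd, $F_j(\zeta)F_j(-\zeta)=(P_jQ_j)(\zeta^2)/K$, and \eqref{eq:partition} follows. The convergence and the lower bound are clear from the construction. Each $F_j^\infty$ has finite limits at $\pm\infty$, so it is uniformly continuous on $\R$.

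Comparing coefficients of $\zeta^2$ gives $p_j\delta_j=(P_j^\infty Q_j^\infty)'(0)/K$. For $j=1,2$ this equals $\pm(1-4\tau)/K$, because $s(0)=1$ and $s'(0)=0$. This proves the first part of \eqref{eq:limits}.

Let $g$ and $\Theta$ be the limits of $g_3$ and $\Theta_3$. By \eqref{eq:P3}, the function $g(0)-g(v)$ is bounded, nonnegative, not identically zero, and $O(v^4)$ at zero. For $x>0$, \eqref{eq:Theta} gives
\[
        \Theta(x)=\frac{g(0)}2-\frac x{2\pi}\int\frac{g(0)-g(v)}{v^2}\dd v
        +\frac{x^3}{2\pi}\int\frac{g(0)-g(v)}{v^2(x^2+v^2)}\dd v .
\]
As $\log P_3^\infty(x^2)$ has no cubic term,
\[
        \kappa_3=\frac3\pi\int\frac{g(0)-g(v)}{v^4}\dd v>0 .
\]
Replacing $F_j(\zeta)$ by $F_j(-\zeta)$ changes the sign of $\kappa_j$ and preserves all the other properties. We may therefore arrange that $\kappa_1,\kappa_2\ge0$.
\end{proof}

\subsection{Construction of the directing measure}

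\begin{proposition}\label{prop:example}
For large $R$ there is a random probability measure $\eta_0$ such that $\E\eta_0^{\otimes2}$ has density $1+O(e^{-c_0R^2})$ with respect to $\Gamma_2$, uniformly on $\R^2$. It satisfies $(\mathrm H_{R/\log R})$. Its mean $M$, variance $1+\delta$ and third cumulant $\kappa$ obey
\begin{equation}\label{eq:example}
        \liminf_{R\to\infty}\frac{\E|\delta|}\sigma\ge\frac{2\theta(1-4\tau)}K,\qquad
        \lim_{R\to\infty}\frac{\E[\kappa\,\varphi(M)^3]}{\sigma^{3/2}}>0 .
\end{equation}
\end{proposition}

\begin{proof}
\emph{Positivity.} For real $x$, define the real-valued functions
\[
        h_j(x):=\int_{-R}^RF_j\bigl(\sqrt\sigma(x+iy)\bigr)\varphi(y)\dd y .
\]
Let $x_R$ be arbitrary real numbers. The functions
\[
        z\mapsto F_j\bigl(\sqrt\sigma(x_R+z)\bigr)-F_j^\infty(\sqrt\sigma x_R)
\]
are bounded by $Ce^{q'(\im z)^2/2}$ and tend to zero for real $z$. By Vitali's theorem they tend to zero for every complex $z$. Since $q'<1$, dominated convergence gives $h_j(x_R)-F_j^\infty(\sqrt\sigma x_R)\to0$. Hence $C^{-1}\le h_j\le C$ on $\R$ for large $R$.

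For $j\in\{1,2,3\}$ and $m\in\R$, define the probability measure
\[
        \eta_{j,m}(\mathrm dx):=\frac1{Z_j(m)}\,h_j\Bigl(\sqrt\theta\,x-\frac m{\sqrt\theta}\Bigr)\varphi(x-m)\dd x,
\]
where $Z_j(m)\in[C^{-1},C]$ is the normalizing constant. Let $\eta_0$ be $\eta_{j,m}$ with $(j,m)$ drawn from the law proportional to $Z_j(m)^2\,\Normal(0,c)(\mathrm dm)$.

\emph{The pair law.} In the Gaussian model $X_i=M_0+\xi_i$, the variable
\[
        V:=\sqrt\theta\,\frac{X_1+X_2}2-\frac{M_0}{\sqrt\theta}
\]
has law $\Normal(0,1/2)$ and is independent of $(X_1,X_2)$, because $\theta(c+\frac12)=c$. Therefore the density of $\E\eta_0^{\otimes2}$ with respect to $\Gamma_2$ is proportional to $I(\sqrt\theta(x_1-x_2)/2)$, where
\[
        I(x):=\sum_j\E\bigl[h_j(x+V)h_j(-x+V)\bigr].
\]
Let $Y_1,Y_2$ be standard normal, independent of each other and of $V$. Put $Y=(Y_1-Y_2)/2$ and $\Xi=V+i(Y_1+Y_2)/2$. Then
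\[
 I(x)=\E\Bigl[\ind_{\{|Y_1|,|Y_2|<R\}}\sum_jF_j\bigl(\sqrt\sigma(x+iY+\Xi)\bigr)F_j\bigl(\sqrt\sigma(-x-iY+\Xi)\bigr)\Bigr].
\]
The complex Gaussian variable $\Xi$ is rotation invariant and independent of $Y$. On the event $E=\{|Y|,|\Xi|\le R/3\}$, the indicator equals one and the sum is holomorphic in $\Xi$. By the mean value property and \eqref{eq:partition}, the contribution of $E$ is exactly $\Pp(E)$. By H\"older's inequality, the contribution of $E^c$ has modulus at most
\[
        C\,\E\bigl[e^{q'(Y_1^2+Y_2^2)/2}\ind_{E^c}\bigr]\le Ce^{-c_0R^2}.
\]
So $I=1+O(e^{-c_0R^2})$ uniformly, which proves the first assertion. For $|z|,|z'|\le R'=R/\log R$, the left side of \eqref{eq:H} is then at most $Ce^{CR'^2-c_0R^2}\le e^{-R'}$. This gives $(\mathrm H_{R'})$.

\emph{The cumulants.} Fix $j$ and $m$. The measure $\eta_{j,m}$ is the law of $m+\xi$, where $\xi$ has density proportional to $h_j(x_0+\sqrt\theta\xi)\varphi(\xi)$ and $x_0=(\theta^{1/2}-\theta^{-1/2})m$. The functions
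\[
        \widetilde F_j(\zeta):=\int_{|y|\le\sigma^{-1/2}}F_j(\zeta+i\sqrt\sigma y)\varphi(y)\dd y
\]
converge to $F_j^\infty$ locally uniformly in $\Cc$, and $h_j(x)=\widetilde F_j(\sqrt\sigma x)+O(e^{-c_0/\sigma})$ uniformly on $\R$. Let $a_n$ be the Taylor coefficients of $F_j^\infty$ at zero. Use Taylor's formula for $|\xi|\le\sigma^{-1/2}$, and the boundedness of $h_j$ otherwise. This gives
\[
        h_j(x_0+\sqrt\theta\xi)=\sum_{n=0}^3(a_n+o(1))(\theta\sigma)^{n/2}\xi^n+O\bigl(\sigma^2(1+\xi^4)\bigr),\qquad\xi\in\R,
\]
where the $o(1)$ terms do not depend on $\xi$. The coefficient of $t^n$ in $e^{t\xi-t^2/2}$ is a multiple of the $n$th Hermite polynomial. In $L^2(\varphi)$ it is orthogonal to lower powers of $\xi$ and has inner product one with $\xi^n$. Hence, for $n\le3$, the coefficient of $t^n$ in
\[
        e^{-t^2/2}\int e^{t\xi}h_j(x_0+\sqrt\theta\xi)\varphi(\xi)\dd\xi
\]
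is $(a_n+o(1))(\theta\sigma)^{n/2}$. Taking logarithms, we find that for $\eta_{j,m}$,
\[
        Z_j(m)^2\to p_j,\qquad M\to m,\qquad\frac\delta{\theta\sigma}\to\delta_j,\qquad
        \frac\kappa{(\theta\sigma)^{3/2}}\to\kappa_j .
\]

The first part of \eqref{eq:example} follows from Fatou's lemma and \eqref{eq:limits}. By $(\mathrm H_{R'})$ and Lemma~\ref{lem:zeros}, $\sigma^{-3/2}\kappa$ is bounded in $L^{4/3}$. As the weights $Z_j(m)^2$ are bounded above and below, uniform integrability gives
\[
        \sigma^{-3/2}\,\E[\kappa\,\varphi(M)^3]\to\theta^{3/2}\,\E[\varphi(M_0)^3]\sum_jp_j\kappa_j>0.\qedhere
\]
\end{proof}

\subsection{Completion of the lower bounds}\label{sec:lower-end}

Take $R=\ell\sqrt{\log(1/\Delta)}$ in Proposition~\ref{prop:example}. Then $\sigma\sim\pi q/(2\ell)$, and the results of Section~\ref{sec:upper} apply to $\eta_0$ with $\beta\sim1/\ell$. For small $\Delta$,
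\[
        \Gamma_2=(1+r)\,\E\eta_0^{\otimes2}
\]
for a symmetric function $r$ with $|r|\le\Delta^4$.

Let $(X_i)$ be a sequence of length $N$ which is i.i.d.\ with law $\eta_0$ conditionally on $\eta_0$. If $\varepsilon\ge\Delta^4$, its pair law is within $\varepsilon$ of $\Gamma_2$ in total variation, and we use it unchanged. Otherwise $N<\infty$ and $\Delta\le2/N$. In this case put
\begin{gather*}
        r_0:=\iint r\dd\eta_0^{\otimes2},\qquad r_1(x):=\int r(x,y)\eta_0(\mathrm dy)-r_0,\\
        r_2(x,y):=r(x,y)-r_1(x)-r_1(y)-r_0,
\end{gather*}
and reweight the joint law of $(\eta_0,X_1,\dots,X_N)$ by
\[
        D:=1+r_0+\sum_ir_1(X_i)+\sum_{i<j}r_2(X_i,X_j)=1+O(N^{-2}).
\]
The weight $D$ is positive and symmetric in the $X_i$, and $\E[D\mid\eta_0,X_1,X_2]=1+r(X_1,X_2)$. So $\E D=1$, and the reweighted sequence is exchangeable with pair law exactly $\Gamma_2$. In both cases we have a member of $\X(N,\varepsilon)$.

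The reweighting changes expectations of nonnegative variables by a factor $1+O(N^{-2})$, so we may compute without it. By Proposition~\ref{prop:marginals},
\[
        \Pp(X_1,X_2,X_3\le0)-\Gamma_3\bigl((-\infty,0]^3\bigr)=-\frac12\E[\kappa\,\varphi(M)^3]+O(\ell^{-7/4}).
\]
By \eqref{eq:example}, this is at most $-c_0\ell^{-3/2}$. Taking marginals does not increase $\dK$, so Theorem~\ref{thm:main} follows for every $k\ge3$.

Next, \eqref{eq:example} gives
\begin{equation}\label{eq:delta-lower}
        \liminf_{\Delta\to0}\ell\,\E|\delta|\ge\pi\theta\cdot\frac{q(1-4\tau)}K,
\end{equation}
and the last factor tends to one as $q\uparrow1$ and $\tau\downarrow0$. The empirical or directing measure $\eta$ of our sequence satisfies $\E\dK(\eta,\eta_0)\le CN^{-1/2}$, by the Dvoretzky--Kiefer--Wolfowitz inequality. Proposition~\ref{prop:directing} and \eqref{eq:delta-lower} thus complete the proof of Theorem~\ref{thm:directing}.

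Finally, let $\varepsilon=0$. Bounded fourth moments give $\E|S_N^2-1-\delta|\le CN^{-1/2}$, where $1+\delta$ is the variance of $\eta_0$. Under the reweighted law $S_N^2$ has mean one, so its standard deviation is at least $(1-o(1))\E|\delta|-CN^{-1/2}$. By \eqref{eq:delta-lower}, this completes the proof of Theorem~\ref{thm:variance}.

\section{Vector-valued extension}\label{sec:vector}

Let $A$ and $B$ be $d\times d$ covariance matrices, with $A\ne0$ and $B$ positive definite. In this section $\Gamma_k$ is the law on $\R^{dk}$ of $(M_0+\xi_i)_{i\le k}$, where $M_0\sim\Normal(0,A)$ and the $\xi_i\sim\Normal(0,B)$ are independent.

\begin{theorem}\label{thm:vector}
For every $k\ge3$ there are $C,\Delta_0>0$, depending only on $A$, $B$ and $k$, such that for $0<\Delta\le\Delta_0$,
\[
        \frac1{C\ell^{3/2}}\le\sup\dcv\bigl(\law(X_1,\dots,X_k),\Gamma_k\bigr)\le\frac C{\ell^{3/2}}.
\]
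The supremum is over all $\R^d$-valued exchangeable sequences of length $N$ that satisfy $\dcv(\law(X_1,X_2),\Gamma_2)\le\varepsilon$.
\end{theorem}

\begin{proof}
The distance $\dcv$ is invariant under invertible linear maps. We may therefore assume that $B=I$ and that $A$ is diagonal, with largest entry $c=A_{11}>0$.

For the lower bound, use the sequence of Section~\ref{sec:lower-end} in the first coordinate and independent Gaussian exchangeable sequences in the others. The pair law is within $\varepsilon$ of $\Gamma_2$ in total variation.

For the upper bound, truncate each coordinate as in Lemma~\ref{lem:reduction}, and let $\eta$ be the resulting empirical or directing measure. Put $F(z)=e^{-z^{\mathsf T}z/2}\int e^{z^{\mathsf T}x}\eta(\mathrm dx)$. The proof of that lemma, with $2d$ factors in place of two, gives
\[
        \bigl|\E F(z)F(z')-e^{(z+z')^{\mathsf T}A(z+z')/2}\bigr|\le e^{-R},\qquad z,z'\in\Cc^d,\ |z|,|z'|\le R .
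\]
For each real unit vector $u$, the image of $\eta$ under $x\mapsto u^{\mathsf T}x$ thus satisfies $(\mathrm H_R)$ with $u^{\mathsf T}Au\in[0,c]$ in place of $c$. The bounds \eqref{eq:two-bounds} and \eqref{eq:G-obstacle} hold for it as written. Hence Proposition~\ref{prop:variance} and Lemmas~\ref{lem:zeros} and~\ref{lem:expansion} hold uniformly in $u$.

Let $M$, $I+\delta$ and $\kappa$ be the mean, covariance form and third cumulant tensor of $\eta$. It follows that Lemma~\ref{lem:expansion} holds for all $t\in\R^d$ with $|t|\le R$, where now
\[
        H(t)=e^{-it^{\mathsf T}M}F(it),\qquad\psi(t)=\tfrac12\delta(it,it)+\tfrac16\kappa(it,it,it).
\]
By polarization, every entry of $\kappa$ has $L^1$ norm $O(\beta^{3/2})$. Since $\delta$ and $\kappa$ are symmetric multilinear forms, \eqref{eq:identity} remains valid for $t_1,\dots,t_k\in\R^d$, with last term $\frac12\sum_{j<l<m}\kappa(it_j,it_l,it_m)$.

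The proof of Proposition~\ref{prop:marginals} now applies in $\R^{dk}$. The density of $\nu_k$ is an average of third derivatives of shifted standard Gaussian densities, weighted by entries of $\kappa$. So $|\nu_k|(\R^{dk})\le C\beta^{3/2}$, and therefore $\dcv(\E\eta^{\otimes k},\Gamma_k)\le C\beta^{3/2}$. The truncation and sampling errors are negligible, as in Section~\ref{sec:upper-end}.
\end{proof}

\end{document}
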